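\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fB}{\mathfrak B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\N}{\mathbb N}
\newcommand{\Prim}{\operatorname{Prim}}

\begin{document}

\title{Paschke duality, paracompactness and noncommutative spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $A$ be a $C^*$-algebra. By an \emph{$A$-module} we mean a Hilbert space $H$, of any dimension, with a possibly degenerate representation of $A$; when $A=C_0(X)$ we also say \emph{$X$-module}. Write $S\sim T$ if $S-T$ is compact. To a closed ideal $I$ of $A$ one attaches the algebras of \emph{pseudolocal} and \emph{locally compact} operators,
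\begin{align*}
\fD(I)&=\{T\in\fB(H): Ta\sim aT \text{ for all } a\in I\},\\
\fC(I)&=\{T\in\fB(H): Ta\sim 0\sim aT\text{ for all } a\in I\},
\end{align*}
and their quotient $\fQ(I)=\fD(I)/\fC(I)$. Ideals correspond to open subsets of the primitive ideal space $\Prim A$, and $\fQ$ is a presheaf on that space.

The work of Paschke~\cite{Pa}, Higson~\cite{Hi} and Thomsen~\cite{Th} identifies the $K$-theory of these algebras with Kasparov groups. Roe and Siegel~\cite[Theorem 3.6 and Proposition 3.12]{RS} proved that $\fQ$ is a flasque sheaf of $C^*$-algebras when $A=C_0(X)$ and $X$ is locally compact and metrizable. In this note we find exactly which spaces their sheaf theorem is true for, and we remove the hypothesis of commutativity.

\begin{theorem}\label{A}
Let $X$ be a locally compact Hausdorff space. Then $\fQ$ is a sheaf for every $X$-module if and only if $X$ is hereditarily paracompact, that is, all its open subsets are paracompact.
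\end{theorem}

Call $A$ \emph{locally separable} if it is generated by its separable ideals. All direct sums of $C^*$-algebras below are $c_0$-sums.

\begin{theorem}\label{B}
Let $A$ be a $C^*$-algebra.
\begin{enumerate}[(a)]
\item If every ideal of $A$ is a direct sum of $\sigma$-unital ideals, or if $\Prim A$ is Hausdorff and hereditarily paracompact, then $\fQ$ is a sheaf on $\Prim A$ for every $A$-module.
\item If $A$ is locally separable, then $\fQ$ is a sheaf for every $A$-module if and only if $A$ is a direct sum of separable $C^*$-algebras. In that case the sheaf is flasque.
\item If $A$ is separable, $\fQ$ is also a flasque sheaf for every representation of $A$ on a countably generated Hilbert $C^*$-module.
\end{enumerate}
\end{theorem}

The hardest step is the necessity in Theorems~\ref{A} and~\ref{B}(b). It uses stationary sets, but no axioms beyond ZFC. For $C^*$-algebras that are neither commutative nor locally separable we obtain only sufficient conditions. Example~\ref{gap} shows that no condition on $\Prim A$ can be both necessary and sufficient for all $A$.

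As an application we prove that $KK$-theory has Mayer--Vietoris sequences, in both variables, for \emph{any} two ideals in a separable $C^*$-algebra (Theorem~\ref{mv}). The usual derivation from excision~\cite{CS} needs completely positive splittings, and excision is known to fail without them~\cite{Sk}.

\section{Ideals and partitions of unity}

Ideals are always closed and two-sided. We write $\bigvee I_j$ for the closed span of a family of ideals, and we use freely the distributive law $J\cap\bigvee I_j=\bigvee(J\cap I_j)$. We also use the fact that a contraction lifts to a contraction along a surjective $*$-homomorphism.

The following notion is that of Ara and Mathieu~\cite{AM}, as in~\cite[Definition 2.3]{RS}.

\begin{definition}
A presheaf $\mathfrak A$ of $C^*$-algebras on $\Prim A$, with $\mathfrak A(0)=0$, is a \emph{sheaf} if the following holds whenever $I=\bigvee I_j$: every bounded family $t_j\in\mathfrak A(I_j)$ whose members agree on the ideals $I_i\cap I_j$ comes from a unique $t\in\mathfrak A(I)$. It is \emph{flasque} if all its restriction maps are surjective.
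\end{definition}

The equality $\|t\|=\sup\|t_j\|$ is then automatic, because injective $*$-homomorphisms are isometric.

\begin{definition}
An ideal is \emph{paracompact} if it is a direct sum of $\sigma$-unital ideals.
\end{definition}

A locally compact Hausdorff space is paracompact exactly when it is a disjoint union of open $\sigma$-compact sets~\cite[5.1.27]{En}. So $C_0(U)$ is paracompact if and only if $U$ is.

A $C^*$-algebra may have too few central multipliers to separate open subsets of its spectrum. We therefore use partitions of unity that need not be central.

\begin{definition}
Let $I=\bigvee I_j$. A \emph{subordinate partition of unity} is a family of positive elements $a_\lambda\in M(I)$, together with indices $j(\lambda)$, such that $a_\lambda I\subseteq I_{j(\lambda)}$ and the finite partial sums $e_F=\sum_{\lambda\in F}a_\lambda^2$ converge strictly to $1$.
\end{definition}

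\begin{lemma}\label{pu}
Let $I=\bigvee I_j$. A subordinate partition of unity exists if $I$ is paracompact, or if $\Prim I$ is paracompact and Hausdorff. If $I$ is $\sigma$-unital, it can be taken to be a sequence with $a_n\in I_{j(n)}$.
\end{lemma}

\begin{proof}
Suppose first that $I$ has a strictly positive element $h$. Let $\Pi$ be the set of finite sums of positive elements of the $I_j$. Since $(J+J')_+=J_++J'_+$ for any two ideals~\cite[1.5.9]{Pe}, $I$ has an approximate unit of contractions in $\Pi$.

Put $f_1=0$. Given $f_n\in I$ with $0\le f_n\le1$, let $c_n=(1-f_n)^{1/2}$ and choose a contraction $u_n\in\Pi$ with $\|hc_n(1-u_n)c_nh\|<1/n$. Put $f_{n+1}=f_n+c_nu_nc_n$. Then $1-f_{n+1}=c_n(1-u_n)c_n\ge0$ and $\|(1-f_{n+1})h\|^2<1/n$. Thus $f_n$ increases strictly to $1$. Each increment $c_nu_nc_n$ lies in $\Pi$, and the square roots of the terms of all these increments form the required sequence.

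If $I$ is a direct sum of $\sigma$-unital ideals, apply this to each summand and take the union of the resulting families.

If $\Prim I$ is paracompact and Hausdorff, take a locally finite partition of unity $\{\varphi_j\}$ subordinate to the corresponding open cover. By the Dauns--Hofmann theorem, $a_j=\varphi_j^{1/2}$ is a multiplier of $I$. Strict convergence holds because $\{P\in\Prim I:\|b+P\|\ge\varepsilon\}$ is compact for $b\in I$ and $\varepsilon>0$.
\end{proof}

\section{The sheaf of symbols of a $C^*$-algebra}

Fix an $A$-module $H$. For $I\subseteq J$ we have $\fD(J)\subseteq\fD(I)$ and $\fC(J)\subseteq\fC(I)$, and these inclusions induce the restriction homomorphism $\fQ(J)\to\fQ(I)$. Let $P_I$ be the projection onto $\overline{IH}$. It commutes with $A$, and $1-P_I\in\fC(I)$. Hence $\fQ(I)$ may be computed on $P_IH$, where restriction becomes compression; this is the description used in~\cite{RS}. We let $M(I)$ act in the usual way on $P_IH$ and by zero on its complement.

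By linearity and continuity,
\begin{equation}\label{cap}
\fD\Bigl(\bigvee I_j\Bigr)=\bigcap\fD(I_j),\qquad \fC\Bigl(\bigvee I_j\Bigr)=\bigcap\fC(I_j).
\end{equation}
So the uniqueness part of the sheaf axiom always holds. For existence it suffices, after scaling, to treat \emph{compatible families}, by which we mean contractions $T_j\in\fD(I_j)$ with $T_i-T_j\in\fC(I_i\cap I_j)$. We say that $T$ \emph{glues} the family if $T-T_j\in\fC(I_j)$ for all $j$. By~\eqref{cap}, such a $T$ belongs to $\fD(\bigvee I_j)$.

The gluing formula of Roe and Siegel turns out not to need centrality.

\begin{proposition}\label{glue}
Let $I=\bigvee I_j$, let $\{a_\lambda\}$ be a subordinate partition of unity, and let $\{T_j\}$ be a compatible family. Then
\[ T=\sum_\lambda a_\lambda T_{j(\lambda)}a_\lambda \]
converges strongly to a contraction which glues the family.
\end{proposition}

\begin{proof}
The map $V\xi=(a_\lambda\xi)_\lambda$ is a contraction from $H$ to $\bigoplus_\lambda H$, and $T=V^*(\bigoplus T_{j(\lambda)})V$. This gives strong convergence and $\|T\|\le1$. If $T_F$ denotes a finite partial sum, it also gives
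\[ \|b(T-T_F)\|\le\|b(1-e_F)b^*\|^{1/2}\to0\qquad(b\in I). \]
Similarly $\|(T-T_F)b\|\to0$.

Now let $b\in I_k$. Then $ba_\lambda\in I_k\cap I_{j(\lambda)}$, so
\[ ba_\lambda T_{j(\lambda)}a_\lambda\sim ba_\lambda T_ka_\lambda\sim T_kba_\lambda^2 . \]
Summing over $F$, and repeating the argument with adjoints, we obtain
\begin{equation}\label{partial}
b(T_F-T_k)\sim T_k(be_F-b),\qquad (T_F-T_k)b\sim(e_Fb-b)T_k .
\end{equation}
Both right-hand sides tend to zero in norm. Hence $T-T_k\in\fC(I_k)$.
\end{proof}

Lemma~\ref{pu} and Proposition~\ref{glue} prove Theorem~\ref{B}(a), and with it the sufficiency in Theorem~\ref{A}.

\begin{remark}
The theorem in~\cite{RS} allows a coarse structure $\mathscr C$ admitting a uniformly bounded open cover. So does its extension to hereditarily paracompact $X$, since $\fQ(U,\mathscr C)\to\fQ(U)$ is an isomorphism for each open $U$ by the argument of~\cite[Lemma 3.3]{RS}. Indeed, let $\Phi(T)=\sum\varphi_j^{1/2}T\varphi_j^{1/2}$ for a controlled partition of unity on $U$. Then $\Phi(T)$ is controlled, and $T-\Phi(T)$ is locally compact whenever $T$ is pseudolocal. This gives surjectivity. If $T$ is locally compact and is a limit of controlled pseudolocal operators $T_n$, the identity $T=\Phi(T)+\lim(T_n-\Phi(T_n))$ gives injectivity.
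\end{remark}

\subsection{Coefficients and flasqueness}

Suppose now that $A$ acts on a countably generated Hilbert module $E$ over some $C^*$-algebra. Define $\fD$, $\fC$ and $\fQ$ using the adjointable and the compact operators on $E$. These are instances of Kirchberg's relative commutants modulo annihilators~\cite{Ki}. The series above need no longer converge, and in its place we use a special case of the saturation theorem of Farah and Hart~\cite[Theorem 1.4]{FH}.

\begin{lemma}\label{sat}
Let $C$ be the corona of a $\sigma$-unital $C^*$-algebra, and let $L_m(x)=r_mx+xs_m+t_m$, $m\in\N$, have coefficients in $C$. If there are contractions $x_n\in C$ with $\lim_nL_m(x_n)=0$ for each $m$, then some contraction $x\in C$ satisfies $L_m(x)=0$ for all $m$. \qed
\end{lemma}

This applies to $C=\fB(E)/\fK(E)$, since $\fK(E)$ is $\sigma$-unital.

\begin{proof}[Proof of Theorem~\ref{B}(c)]
Let $\{T_j\}$ be a compatible family for $I=\bigvee I_j$. Choose a countable set $\Lambda$ of indices with $I=\bigvee_{k\in\Lambda}I_k$, and a sequence $a_n\in I_{j(n)}$ as in Lemma~\ref{pu}. The finite sums $T_F$ are contractions and satisfy~\eqref{partial}. Their images in $C$ therefore approximately solve the equations
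\[ b(x-T_k)=0=(x-T_k)b , \]
where $k\in\Lambda$ and $b$ runs over a countable dense subset of $I_k$. Lemma~\ref{sat} gives $T$ with $T-T_k\in\fC(I_k)$ for $k\in\Lambda$. For any index $j$ it follows that $T-T_j\in\fC(I_j\cap I_k)$ for all $k\in\Lambda$. By~\eqref{cap}, $T-T_j\in\fC(I_j)$. Thus $\fQ$ is a sheaf.

Flasqueness is a form of Kasparov's technical theorem (compare~\cite[Theorem 5.4.5]{HR}); we include the argument. Let $T\in\fD(I)$ be a contraction, and let $(e_n)$ be an approximate unit for $I$ that is quasicentral in $A$. For $a\in A$ and $b\in I$,
\[ [e_nT,a]\sim T[e_n,a],\quad b(e_nT-T)=(be_n-b)T,\quad (e_nT-T)b\sim T(e_nb-b). \]
The right-hand sides tend to zero, so Lemma~\ref{sat} gives $T'\in\fD(A)$ with $T'-T\in\fC(I)$.
\end{proof}

We return to Hilbert spaces.

\begin{proposition}\label{flasque}
If $A$ is a direct sum of separable $C^*$-algebras, then $\fQ$ is a flasque sheaf for every $A$-module.
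\end{proposition}

\begin{proof}
Every ideal of $A$ is paracompact, so $\fQ$ is a sheaf. If $A=\bigoplus A_i$, the sheaf axiom identifies $\fQ(A)\to\fQ(I)$ with the product of the maps $\fQ(A_i)\to\fQ(I\cap A_i)$. We may therefore assume that $A$ is separable.

Let $T\in\fD(I)$. There is a separable subspace $H_0$ which reduces $A$ and $T$ and contains the ranges of all $[T,b]$, $b\in I$. On $H_0$, use Theorem~\ref{B}(c). On $H_0^\perp$, the operator $T$ commutes with $I$, hence with $P_I$ and with $P_Ia$ for every $a\in A$. There $P_IT$ commutes with $A$ and differs from $T$ by an element of $\fC(I)$.
\end{proof}

\section{The necessity of paracompactness}

In this section $A$ is commutative or locally separable, except in Example~\ref{gap}. In both cases every ideal is a join of $\sigma$-unital ideals. Let $\ell(I)$ be the least infinite cardinal $\mu$ such that $I$ is a join of at most $\mu$ of them. An ideal $N\subseteq W$ is a \emph{summand} of $W$ if $W=N\oplus N'$ for some ideal $N'$. An increasing well-ordered chain of ideals is \emph{continuous} if each limit term is the join of its predecessors. We record three elementary facts.

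\begin{enumerate}[(F1)]
\item A countable join of $\sigma$-unital ideals is $\sigma$-unital. A $\sigma$-unital ideal contained in $\bigvee I_j$ is contained in the join of countably many $I_j$. Both statements follow by considering strictly positive elements.
\item A summand of $W$ is a summand of every intermediate ideal. If $N$ is not a summand of $W$, then it is not a summand of $N+G$ for some $\sigma$-unital ideal $G\subseteq W$. For otherwise every such $G$, and hence $W$, would lie in the sum of $N$ and its annihilator in $W$.
\item A summand $N$ of a paracompact ideal $\bigoplus G_i$ is paracompact, since $N\cap G_i$ is a quotient of $G_i$. Consequently, if each term of a continuous chain of paracompact ideals is a summand of the next, then the join is paracompact: it is the direct sum of the first term and the successive complements.
\end{enumerate}

By (F1), the $\sigma$-unital ideals of a locally separable algebra are separable.

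The next lemma adapts the stationary-set analysis of almost free groups~\cite{EM}. Its singular case follows the pattern of Shelah's compactness theorem~\cite{Sh,Ho}. See~\cite{FJ} for related arguments in topology.

\begin{lemma}\label{chain}
Suppose that some ideal of $A$ is not paracompact. Then there are a regular uncountable cardinal $\kappa$, a continuous chain $(I_\alpha)_{\alpha<\kappa}$ of paracompact ideals with $\ell(I_\alpha)<\kappa$, and a stationary set $\Sigma\subseteq\kappa$ of limit ordinals, such that $I_\alpha$ is not a summand of $I_{\alpha+1}$ for any $\alpha\in\Sigma$.
\end{lemma}

\begin{proof}
Choose a non-paracompact ideal $I$ with $\kappa=\ell(I)$ as small as possible. By (F1), $\kappa$ is uncountable. Write $I=\bigvee_{\nu<\kappa}G_\nu$ with each $G_\nu$ $\sigma$-unital.

Suppose that $\kappa$ is regular. Define a continuous chain by $I_0=0$ and $I_{\alpha+1}=I_\alpha+G_\alpha+G'_\alpha$. Here $G'_\alpha=0$ if $I_\alpha$ is a summand of $I$, and otherwise $G'_\alpha$ is given by (F2). Each $I_\alpha$ has $\ell(I_\alpha)<\kappa$, so it is paracompact. Let $\Sigma$ be the set of limit ordinals $\alpha$ for which $I_\alpha$ is not a summand of $I$. If $\Sigma$ missed a closed unbounded set, (F3) would make $I$ paracompact. So $\Sigma$ is stationary, as required.

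It remains to rule out singular $\kappa$. Assume that $\kappa$ is singular. We first claim:
\begin{itemize}
\item[$(*)$] If $N\subseteq I$ and $\ell(N)\le\mu<\kappa$, then $N$ lies in a summand $N'$ of $I$ with $\ell(N')\le\mu$.
\end{itemize}
If not, (F2) gives a continuous chain $(N_\alpha)_{\alpha<\mu^+}$ in $I$, starting at $N$, with $\ell(N_\alpha)\le\mu$ and with no term a summand of the next. Its join $W$ has $\ell(W)\le\mu^+<\kappa$, so $W$ is a direct sum of $\sigma$-unital ideals. By (F1), each $N_\alpha$ lies in a sum of at most $\mu$ of these, and each such sum lies in some $N_\beta$. Alternating these two steps countably many times, we find $\alpha<\mu^+$ such that $N_\alpha$ equals a sum of some of them. Then $N_\alpha$ is a summand of $W$, and so of $N_{\alpha+1}$. This contradiction proves $(*)$.

Let $\theta$ be the cofinality of $\kappa$. Choose a continuous increasing sequence of cardinals $(\mu_\xi)_{\xi<\theta}$ below $\kappa$, with $\mu_0\ge\theta$ and supremum $\kappa$. By induction on $n\in\N$ we choose summands $W^n_\xi$ of $I$, for $\xi<\theta$, with $\ell(W^n_\xi)\le\mu_\xi$. We also choose a decomposition of each $W^n_\xi$ as the direct sum of a family $\mathscr G^n_\xi$ of $\sigma$-unital ideals, listed (with repetitions allowed) as $G^n_{\xi,\nu}$, $\nu<\mu_\xi$. The requirements are:
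\begin{enumerate}[(i)]
\item $W^0_\xi$ contains $G_\nu$ for $\nu<\mu_\xi$;
\item $\mathscr G^n_\xi\subseteq\mathscr G^{n+1}_\xi$;
\item $W^{n+1}_\xi$ contains $G^n_{\eta,\nu}$ whenever $\eta<\theta$ and $\nu<\min(\mu_\xi,\mu_\eta)$;
\item $W^{n+1}_\xi$ contains every member of $\mathscr G^n_{\xi+1}$ that has nonzero intersection with $W^n_\xi$.
\end{enumerate}
Since $W^n_{\xi+1}$ is a summand of $I$, (F1) shows that (iv) involves at most $\mu_\xi$ ideals. The same bound holds in (iii), so $(*)$ supplies $W^{n+1}_\xi$. This ideal is paracompact by the minimality of $\kappa$, and it has $W^n_\xi$ as a summand. By (F3) we can therefore arrange (ii), and by (F1) the new family has at most $\mu_\xi$ members.

Put $W_\xi=\bigvee_nW^n_\xi$. By (iii),
\[ W_\xi=\bigvee\{G^n_{\eta,\nu}: n\in\N,\ \eta<\theta,\ \nu<\min(\mu_\xi,\mu_\eta)\}. \]
So the $W_\xi$ form a continuous chain, whose join is $I$ by (i). By (ii), $W_\xi$ is the direct sum of the family $\bigcup_n\mathscr G^n_\xi$. A member of $\bigcup_n\mathscr G^n_{\xi+1}$ that has nonzero intersection with $W_\xi$ has nonzero intersection with $W^n_\xi$ for all large $n$, and so lies in $W_\xi$ by (iv). Hence $W_\xi$ is a summand of $W_{\xi+1}$. Now (F3) makes $I$ paracompact, a contradiction.
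\end{proof}

Next we show that the failure of an ideal to be a summand is detected by an operator.

\begin{lemma}\label{detect}
Let $N\subseteq W$ be paracompact ideals of $A$, with $N$ not a summand of $W$. There are an $A$-module $H$ with $\overline{NH}=H$ and a contraction $R\in\fD(W)\cap\fC(N)$ such that $R\notin\fC(W)$. If $A=C_0(X)$, one can take $R=1$ and $H=\ell^2(D)$ for a subset $D\subseteq X$.
\end{lemma}

\begin{proof}
In the commutative case, $N=C_0(U)$ and $W=C_0(V)$, where $U$ is not closed in $V$. Let $K\subseteq V$ be a compact neighborhood of a boundary point of $U$ in $V$. Then $K\cap U$ is closed in $U$, hence paracompact, and it is not compact. It is therefore not countably compact~\cite[5.1.20]{En}, and it contains an infinite set $D$ with no accumulation point in $U$. The algebra $C_0(U)$ acts nondegenerately by compact operators on $\ell^2(D)$. A function in $C_0(V)$ equal to $1$ on $K$ acts as the identity, which is not compact.

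In the locally separable case, $W$ is a direct sum of separable ideals. For one of them, say $W_0$, the ideal $N_0=N\cap W_0$ is not a summand of $W_0$. Take a faithful nondegenerate representation $\rho$ of $N_0$ on a separable Hilbert space $H_0$ and extend it to $A$. The other summands of $W$ act as zero. If $\rho(W_0)$ were equal to $\rho(N_0)$, then $W_0\cap\ker\rho$ would be a complement to $N_0$. So some $a\in W_0$ has $\rho(a)$ at distance $\delta>0$ from $\rho(N_0)$.

Let $(e_n)$ be an approximate unit for $N_0$ that is quasicentral in $W_0$. Then $\|(1-\rho(e_n))\rho(a)\|\ge\delta$ for all $n$. Let $(k_n)$ be an approximate unit for $\fK(H_0)$ that is quasicentral for $\rho(W_0)$. Passing to a subsequence of $(k_n)$, we may assume that
\[ \|k_n(1-\rho(e_n))\rho(a)\|\ge\delta/2 . \]
Put $R=\bigoplus_nk_n(1-\rho(e_n))$ on $H=\bigoplus_nH_0$. For $w\in W$ and $b\in N$, the operators $[R,w]$ and $Rb$ are block diagonal, with compact blocks tending to zero in norm. Thus $R\in\fD(W)\cap\fC(N)$. The blocks of $Ra$ do not tend to zero, so $R\notin\fC(W)$.
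\end{proof}

We now assemble these operators into a family that cannot be glued. The prototype is a nontrivial coherent family of functions on $\omega_1$; see~\cite{BL} for the cohomological view of such families.

\begin{theorem}\label{converse}
Let $A$ be commutative or locally separable. If $\fQ$ is a sheaf for every $A$-module, then every ideal of $A$ is paracompact.
\end{theorem}

\begin{proof}
Suppose that some ideal is not paracompact, and take $\kappa$, $(I_\alpha)$ and $\Sigma$ from Lemma~\ref{chain}. For $\alpha\in\Sigma$, apply Lemma~\ref{detect} to $I_\alpha\subseteq I_{\alpha+1}$ to obtain $H_\alpha$ and $R_\alpha$. For other $\alpha<\kappa$, put $H_\alpha=0$ and $R_\alpha=0$. Let $H=\bigoplus_{\alpha<\kappa}H_\alpha$ and $H_{<\beta}=\bigoplus_{\alpha<\beta}H_\alpha$, and let $p_\alpha$ be the projection onto $H_\alpha$. Operators on these subspaces are extended by zero to $H$.

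We construct contractions $T_\beta\in\fD(I_\beta)$, for $\beta<\kappa$, such that
\begin{enumerate}[(i)]
\item $T_\beta$ is an operator on $H_{<\beta}$;
\item $T_\beta-T_\gamma\in\fC(I_\gamma)$ for $\gamma<\beta$;
\item $p_\beta T_{\beta+1}p_\beta=R_\beta$;
\item in the commutative case, $T_\beta$ commutes with $A$.
\end{enumerate}
Start with $T_0=0$. Given $T_\beta$, choose a contraction $T'\in\fD(I_{\beta+1})$ on $H_{<\beta}$ with $T'-T_\beta\in\fC(I_\beta)$. In the commutative case take $T'=T_\beta$. In the locally separable case, $I_{\beta+1}$ is a direct sum of separable algebras, and Proposition~\ref{flasque} supplies $T'$. Put $T_{\beta+1}=T'\oplus R_\beta$. Condition (ii) persists because $R_\beta\in\fC(I_\beta)$.

At a limit ordinal $\beta$, the ideal $I_\beta=\bigvee_{\gamma<\beta}I_\gamma$ is paracompact. Let $T_\beta$ be obtained from the earlier $T_\gamma$ by Proposition~\ref{glue}, applied on $H_{<\beta}$. The formula in that proposition preserves (iv).

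By (ii) the $T_\beta$ form a compatible family. Suppose that $T$ glues it. For $\alpha\in\Sigma$, condition (iii) gives
\[ p_\alpha Tp_\alpha-R_\alpha\in\fC(I_{\alpha+1}), \]
and therefore $p_\alpha Tp_\alpha\ne0$. The ideal $I_\alpha=\bigvee_{\gamma<\alpha}I_\gamma$ acts nondegenerately on $H_\alpha$. So there is $\gamma(\alpha)<\alpha$ with $I_{\gamma(\alpha)}\,p_\alpha Tp_\alpha\ne0$. By Fodor's lemma, $\gamma(\alpha)$ takes a single value $\gamma$ for $\kappa$ many $\alpha$.

Now $I_\gamma$ is a join of fewer than $\kappa$ $\sigma$-unital ideals, and $\kappa$ is regular. Hence one of these ideals has a strictly positive element $h$ such that $h\,p_\alpha Tp_\alpha\ne0$ for $\kappa$ many $\alpha>\gamma$. For these $\alpha$, condition (i) gives
\[ 0\ne h\,p_\alpha Tp_\alpha=p_\alpha\,h(T-T_\gamma)\,p_\alpha . \]
But $h(T-T_\gamma)$ is compact, so its range lies in the sum of countably many $H_\alpha$. This is a contradiction.
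\end{proof}

Together with Proposition~\ref{flasque}, this completes the proofs of Theorems~\ref{A} and~\ref{B}.

\begin{remark}
For $A=C_0(X)$ we have $\kappa\le|X|$, so the module just constructed is a submodule of $\ell^2(X)\otimes\ell^2(X)$, with $C_0(X)$ acting on the first factor. A family that cannot be glued on a submodule cannot be glued on the whole module, as one sees by compressing. Thus it suffices to test this one module in Theorem~\ref{A}.
\end{remark}

\subsection{Examples}

The sheaf theorem holds for the one-point compactification of any discrete set and for the double arrow space. It fails for $\beta\N$, for $[0,1]^{\omega_1}$, and for every nonmetrizable Hausdorff manifold. Metrizability reappears when one forms products.

\begin{corollary}
Let $Y$ be compact Hausdorff. Then $\fQ$ is a sheaf for every $(Y\times Y)$-module if and only if $Y$ is metrizable.
\end{corollary}

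\begin{proof}
Gruenhage~\cite{Gr} proved that a compact Hausdorff space is metrizable if the complement of the diagonal in its square is paracompact. Apply Theorem~\ref{A}.
\end{proof}

\begin{example}
Flasqueness does not extend to all hereditarily paracompact spaces. Let $L=[0,1]\times\{-,+\}$ be the double arrow space, with the lexicographic order topology. It is compact and hereditarily Lindel\"of, and hence so is $X=L\times(\N\cup\{\infty\})$. Put $U=L\times\N$ and $H=\ell^2(U)$, and let $T$ interchange the basis vectors $\delta_{t,-,n}$ and $\delta_{t,+,n}$.

The characteristic functions $f_t$ of the clopen sets $\{x\le(t,-)\}$ generate $C(L)$ as a unital $C^*$-algebra. On each level $L\times\{n\}$ they commute with $T$ modulo finite rank operators. So $T$ is pseudolocal over $U$.

Suppose that $T'-T$ is locally compact over $U$. Then $T'-T$ annihilates all but countably many basis vectors, so there is $t$ with $T'\delta_{t,-,n}=\delta_{t,+,n}$ for all $n$. Regarding $f_t$ as a function on $X$, we get $[T',f_t]\delta_{t,-,n}=\delta_{t,+,n}$ for all $n$. Thus $T'$ is not pseudolocal over $X$.
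\end{example}

\begin{example}\label{gap}
For general $A$, the sheaf property is not determined by $\Prim A$. Take a Hausdorff gap. This consists of two $\omega_1$-sequences $(C_\alpha)$ and $(D_\alpha)$ of infinite subsets of $\N$, increasing modulo finite sets, with all $C_\alpha\cap D_\beta$ finite, such that no set almost contains every $C_\alpha$ and is almost disjoint from every $D_\beta$. Let $p_\alpha$ and $q_\alpha$ be the corresponding projections on $H=\ell^2(\N)$.

The $p_\alpha$ and the $q_\alpha$ generate two orthogonal hereditary subalgebras of the Calkin algebra, both simple. Let $I$ and $J$ be their preimages in $\fB(H)$. The ideals of $A=I+J$ are $0$, $\fK$, $I$, $J$ and $A$. The operators $1\in\fD(I)$ and $0\in\fD(J)$ are compatible, because $1\in\fC(\fK)$. If $T$ glued them, then $(T-1)p_\alpha$ and $Tq_\alpha$ would be compact, and $\{n:|\langle T\delta_n,\delta_n\rangle|>1/2\}$ would separate the gap. So $\fQ$ is not a sheaf.

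The same three-point spectrum belongs to $\fK+\mathbb Cp+\mathbb C(1-p)$, where $p$ is a projection of infinite rank and corank. This algebra is separable, so its presheaves $\fQ$ are all sheaves.

Theorem~\ref{converse} does not extend to all $C^*$-algebras either: for a simple algebra that is not $\sigma$-unital, the sheaf axiom holds trivially.
\end{example}

\section{The Mayer--Vietoris sequence in $KK$-theory}

Let $A$ and $B$ be separable, with $B$ stable, and regard $B$ as a Hilbert module over itself. A representation $\pi\colon A\to M(B)$ is \emph{absorbing} if for every representation $\sigma\colon A\to M(B)$ there are unitaries $u_n\colon B\oplus B\to B$ such that, for each $a\in A$, the operators $u_n(\pi(a)\oplus\sigma(a))u_n^*-\pi(a)$ are compact and tend to zero. We use three results of Thomsen~\cite[Theorems 2.1, 2.5, 2.7 and 3.2]{Th}. A superscript $+$ denotes adjunction of a unit.

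\begin{enumerate}[(T1)]
\item Absorbing representations exist.
\item $\pi$ is absorbing if and only if, for every completely positive contraction $\varphi\colon A^+\to B$, there are $w_n\in M(B)$ with $w_n^*\pi^+(x)w_n\to\varphi(x)$ and $w_n^*b\to0$ in norm for all $x\in A^+$ and $b\in B$.
\item If $\pi$ is absorbing, then $K_1(\fQ(A))\cong KK(A,B)$. The isomorphism sends a unitary over $\fQ(A)$ to the Kasparov cycle defined by any lift of it.
\end{enumerate}

\begin{lemma}\label{dual}
Let $\pi$ be absorbing. For the ideals $I$ of $A$ there are isomorphisms $K_{i+1}(\fQ(I))\cong KK^i(I,B)$, $i\in\mathbb Z/2$, compatible with restriction.
\end{lemma}

\begin{proof}
Let $(e_m)$ be an approximate unit for $I$. The maps $a\mapsto e_mae_m$ extend to unital completely positive maps $\psi_m\colon A^+\to I^+$, which converge pointwise to the identity on $I^+$. Given a completely positive contraction $\varphi\colon I^+\to B$, apply (T2) to each $\varphi\circ\psi_m$ and take a diagonal sequence. This shows that $\pi|_I$ is absorbing. The case $i=0$ now follows from (T3).

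The case $i=1$ is the usual Paschke argument, which we recall. The group $KK^1(I,B)$ is the group of invertible extensions of $I$ by $B$~\cite[17.6.5]{Bl}. Send a projection in $M_n(\fQ(I))$, with selfadjoint lift $p$, to the extension with Busby invariant $a\mapsto p\pi^{\oplus n}(a)$. This defines a homomorphism on $K_0(\fQ(I))$. Every invertible extension is the compression of a representation $\sigma$ by a projection commuting with it modulo compacts. Absorbing $\sigma$ into $\pi$ proves surjectivity.

Since $\pi$ absorbs itself, $[1]=0$ in $K_0(\fQ(I))$, so every element of that group has the form $[p]$. Suppose that the extension of $p$ has class zero, and put $r=p\oplus1$. Absorption gives a unitary $u\colon B^{n+1}\to B$ with $ura\sim au$ for $a\in I$, where $I$ acts through $\pi$ on every summand. Put $v=ur$. Then
\[ av\sim urar\sim va\sim au,\qquad avv^*\sim auv^*=avu^*\sim a . \]
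Thus $v$ is pseudolocal, and over $\fQ(I)$ we have $v^*v=r$ and $vv^*=1$. Hence $[p]+[1]=[1]$, which proves injectivity.

Compatibility with restriction is clear from the definitions of both maps.
\end{proof}

For ideals $I$ and $J$, consider the path algebra
\[ Z=\{f\in C([0,1],I+J): f(0)\in I,\ f(1)\in J\}, \]
which is familiar from the Mayer--Vietoris sequence in $K$-theory~\cite{HRY}.

\begin{theorem}\label{mv}
Let $I$ and $J$ be ideals in a separable $C^*$-algebra, and let $B$ be separable. The inclusion of the constant functions $I\cap J\to Z$ is a $KK$-equivalence, and there are six-term exact sequences
\begin{multline*}
\cdots\to KK^i(I+J,B)\to KK^i(I,B)\oplus KK^i(J,B)\\ \to KK^i(I\cap J,B)\to KK^{i+1}(I+J,B)\to\cdots
\end{multline*}
and
\begin{multline*}
\cdots\to KK^i(B,I\cap J)\to KK^i(B,I)\oplus KK^i(B,J)\\ \to KK^i(B,I+J)\to KK^{i+1}(B,I\cap J)\to\cdots,
\end{multline*}
in which the degree-preserving maps are induced, up to sign, by the inclusions.
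\end{theorem}

\begin{proof}
We may assume that $B$ is stable. Choose an absorbing representation of $I+J$. By Theorem~\ref{B}(c), $\fQ(I+J)$ is the pullback of $\fQ(I)$ and $\fQ(J)$ over $\fQ(I\cap J)$, and the maps in this square are surjective. Such a square has a Mayer--Vietoris sequence in $K$-theory~\cite[\S21.2]{Bl}. Lemma~\ref{dual} turns it into the first sequence.

Put $N=I\cap J$, and consider the following ideals of $Z$:
\begin{align*}
Z_0&=\{f\in C([0,1],I):f(1)\in N\},\\
Z_1&=\{f\in C([0,1],J):f(0)\in N\}.
\end{align*}
Their intersection is $C([0,1],N)$. Their sum is $Z$: given $f\in Z$, lift the first component of its image in $(I+J)/N=I/N\oplus J/N$ to a continuous $I$-valued function $g$; then $g\in Z_0$ and $f-g\in Z_1$.

The inclusions of $N$ in $Z_0$, $Z_1$ and $Z_0\cap Z_1$ are homotopy equivalences, by contracting the interval to a suitable endpoint. The first sequence, applied to $Z_0$ and $Z_1$, therefore shows that $KK^*(Z,B)\to KK^*(N,B)$ is an isomorphism for every separable $B$. By the Yoneda lemma, $N\to Z$ is a $KK$-equivalence.

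Finally, the extension
\[ 0\to C_0((0,1),I+J)\to Z\to I\oplus J\to0 \]
has the completely positive contractive section $(a,b)\mapsto(1-t)a+tb$. Its six-term sequence in the second variable~\cite{CS} is the second sequence of the theorem.
\end{proof}

\end{document}
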